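# The obstacle problem for the fractional Laplacian with variable drift: sharp regularity in all three regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrosyan and Pop proved $C^{1+s}$ regularity for the obstacle problem for $(-\Delta)^s+b(x)\cdot\nabla+c(x)$ with $s>1/2$ and $C^{3s}$ obstacles. We treat every $s\in(0,1)$, and allow stable operators with $x$-dependent kernels. For $s\ge 1/2$ we find the sharp modulus of continuity of the gradient. For $s>1/2$ this gives $C^{1+s}$ regularity under an optimal Dini condition. For $s=1/2$ it gives the pointwise exponent $\frac12-\frac1\pi\arctan|b(x)|$. For $s<1/2$ solutions are Lipschitz and in general not differentiable.

## 1. Introduction

We study
$$\min\{\mathcal Lu,\ u-\varphi\}=0\quad\text{in }\mathbb R^n,\tag{1}$$
where
$$\mathcal Lu(x)=A_xu(x)+b(x)\cdot\nabla u(x)+c(x)u(x),\qquad A_zu(x)=\mathrm{p.v.}\int\big(u(x)-u(x+y)\big)\frac{a(z,y/|y|)}{|y|^{n+2s}}\,dy .$$
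Throughout we assume:

**(H)** $a(x,\cdot)$ is even and $\Lambda$-Lipschitz on the sphere, $\Lambda^{-1}\le a\le\Lambda$, $|b|\le\Lambda$, and $0\le c\le\Lambda$.

A suitable constant $a$ gives $A_x=(-\Delta)^s$. Hölder spaces consist of bounded functions, on $\mathbb R^n$ unless stated otherwise. A *classical* solution belongs to $C^\beta$ for some $\beta>\max\{1,2s\}$. *Viscosity* solutions are bounded and continuous, and are tested by $C_b^2$ functions that touch globally.

### Previous results

* Petrosyan and Pop [PP] obtained a $C^{1+s}$ solution when $A_x=(-\Delta)^s$, $s>1/2$, $b,c\in C^s$ and $\varphi\in C^{3s}\cap C_0$. They proved uniqueness when $b$ is Lipschitz and $\inf c>0$. The regular free boundary was studied in [GPPS].
* For $(-\Delta)^s$ alone, $C^{1+s}$ regularity is due to Caffarelli, Salsa and Silvestre [CSS]. Caffarelli, De Silva and Savin [CDS] showed that $\varphi\in C^{1+s+\varepsilon}$ suffices. Combined with a bootstrap, this already lowers the Hölder exponents required in [PP]. For the thin obstacle problem, Rüland and Shi [RuS] found a logarithmic loss at the endpoint $C^{1,1/2}$.
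* For translation invariant kernels and smooth obstacles, see [CRS, FRS, RW], which need no angular regularity of the kernel. For $x$-independent kernels as in (H), Ros-Oton, Torres-Latorre and Weidner [RTW] proved local $C^{1+s}$ estimates for $\varphi\in C^\beta$ with $\beta>1+2s$. They expected $\beta>1+s$ to suffice, and left $x$-dependent operators for future work.
* For $s=1/2$, *constant* $b$ and smooth obstacles, Fernández-Real and Ros-Oton [FR] proved free boundary regularity and almost optimal regularity. Figalli, Ros-Oton and Serra [FRS] reached the optimal exponent $\frac12-\frac1\pi\arctan|b|$.
* For $s<1/2$, Silvestre [Si] proved differentiability for the *linear* equation with $b\in C^{1-2s+\varepsilon}$. Failure of smooth fit is known in one-dimensional optimal stopping for Lévy processes [AK].

We know of no earlier optimal regularity theorem for (1) with variable drift and $s\le1/2$.

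### Results

Set $\gamma(x,e)=s$ if $s\ne1/2$. If $s=1/2$, set
$$\gamma(x,e)=\frac12+\frac1\pi\arctan\frac{b(x)\cdot e}{m(x,e)},\qquad m(x,e)=\frac\pi2\int_{S^{n-1}}|e\cdot\nu|\,a(x,\nu)\,d\nu .$$
Let $\gamma(x)=\min_{|e|=1}\gamma(x,e)$. For $(-\Delta)^{1/2}$ we have $m=1$, so $\gamma(x)=\frac12-\frac1\pi\arctan|b(x)|$.

Call $\omega:(0,1]\to(0,1]$ *admissible* if $\omega(1)=1$, $\omega(r)/r^{\alpha_0}$ is nondecreasing and $\omega(r)/r^{\alpha_1}$ is nonincreasing, for some exponents $(2s-1)_+<\alpha_0\le\alpha_1<\min\{1,2s\}$. Put
$$\omega_x^*(r)=r^{\gamma(x)}\Big(1+\int_r^1\frac{\omega(t)}{t^{1+\gamma(x)}}\,dt\Big).$$

**Theorem A.** *Let $s\ge1/2$, or let $s<1/2$ and $b\equiv0$. Let $\omega$ be admissible. Suppose that $a,b,c$ have modulus of continuity $\Lambda r^{1-2s}\omega(r)$ in $x$, that $\|\varphi\|_{C^1}\le1$, and that $\nabla\varphi$ has modulus $\omega$. Then (1) has a classical solution $0\le u\le1$ with*
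$$|\nabla u(x)-\nabla u(y)|\le C\,\omega_x^*(|x-y|)\qquad\text{for }|x-y|\le1,$$
*where $C=C(n,s,\Lambda,\alpha_0,\alpha_1)$. If $\inf c>0$, it is the only viscosity solution.*

In particular, with $\underline\gamma=\inf_x\gamma(x)$, we have $u\in C^{1+\underline\gamma}$ whenever
$$\int_0^1\omega(t)\,t^{-1-\underline\gamma}\,dt<\infty.\tag{2}$$
Any Dini modulus $\delta$ is dominated by the Dini modulus $\tilde\delta(r)=\sup_{\lambda\ge1}\lambda^{-\varepsilon}\delta(\min\{\lambda r,1\})$, and $r^{\underline\gamma}\tilde\delta(r)/\tilde\delta(1)$ is admissible for small $\varepsilon$. For the operator of [PP] we therefore obtain:

* If $s>1/2$, $\varphi\in C^{1+s,\mathrm{Dini}}$ and $b,c\in C^{1-s,\mathrm{Dini}}$, then $u\in C^{1+s}$.
* If $s=1/2$, $\underline\gamma=\frac12-\frac1\pi\arctan\|b\|_\infty$, $\varphi\in C^{1+\underline\gamma,\mathrm{Dini}}$ and $b,c\in C^{\underline\gamma,\mathrm{Dini}}$, then $u\in C^{1+\underline\gamma}$.

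Uniqueness no longer requires $b$ to be Lipschitz. The exponent, the modulus and condition (2) are all sharp.

**Theorem B.** *Let the coefficients be independent of $x$, with $c=1$, and with $b=0$ unless $s=1/2$. For every admissible $\omega$ there are a unit vector $e$ and an obstacle as in Theorem A such that $u=\varphi$ on $\{x\cdot e\le0\}$ and $(u-\varphi)(te)\ge C^{-1}t\,\omega^*(t)$ for $0<t\le1$. If (2) fails, then $u\notin C^{1+\underline\gamma}$.*

**Theorem C.** *Let $s<1/2$, let $a,b,c$ be uniformly $C^\alpha$ in $x$ with $1-2s<\alpha<1$, and let $\varphi$ be bounded and Lipschitz. Then (1) has a viscosity solution with $0\le u\le\|\varphi\|_\infty$ and $\|\nabla u\|_\infty\le C\|\varphi\|_{C^{0,1}}$. It is unique if $\inf c>0$. For every such operator with $\inf c>0$ and $b\not\equiv0$, there is $\varphi\in C_b^\infty$ for which $u$ is not everywhere differentiable.*

The method also confirms the expectation in [RTW], and extends the regularity of the free boundary at regular points [FR, GPPS] to variable critical drift and $x$-dependent kernels.

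**Theorem D.** *(i) Let $s\in(0,1)$, let $A$ be $x$-independent, and let $\beta>1+s$. If $u\in L^\infty(\mathbb R^n)\cap C(B_1)$ solves $\min\{Au,u-\varphi\}=0$ in $B_1$ in the sense of distributions, then*
$$\|u\|_{C^{1+s}(B_{1/2})}\le C\big(\|\varphi\|_{C^\beta(B_1)}+\|u\|_\infty\big).$$
*(ii) In Theorem A, assume $\alpha_0>\bar\gamma:=\sup_{x,e}\gamma(x,e)$. There is $\beta>1+\bar\gamma$ such that at each $z\in\partial\{u>\varphi\}$,*
$$(u-\varphi)(x)=\kappa_z\big((x-z)\cdot e_z\big)_+^{1+\gamma(z,e_z)}+O(|x-z|^\beta),\qquad\kappa_z\ge0,\ |e_z|=1 .$$
*Near each $z$ with $\kappa_z>0$, the free boundary is a $C^{1,\tau}$ hypersurface for some $\tau>0$.*

The main step is an excess decay estimate that is *linear* in both the excess and the right-hand side (Proposition 7). This linearity is what produces the exact Dini condition. The proof uses linearization, in the spirit of Andersson [An] and [RuS], and no monotonicity formula.

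## 2. Operators with constant coefficients

Let $\mathscr L$ be the set of operators $L=A+b\cdot\nabla$ with $x$-independent coefficients satisfying (H), where $b=0$ unless $s=1/2$. It is compact under uniform convergence of the coefficients. Write $K$ for the kernel of $A$, $L^*=A-b\cdot\nabla$, $\gamma_L(e)$ for the exponent defined above, and $p_L(e)=1+\gamma_L(e)$. All $p_L(e)$ lie in an interval $[p_-,p_+]$, and we can fix $q_1,q$ with
$$\max\{1,2s\}<p_-\le p_+<q_1<q<\min\{2,1+2s\}.$$
Constants below are uniform in $L\in\mathscr L$. We write $\Delta_hv=v(\cdot+h)-v$ and $\delta_h^2v=\Delta_hv+\Delta_{-h}v$.

### Growing functions

Put $\|v\|_\rho=\sup_x|v(x)|(1+|x|/\rho)^{-q}$, which is nondecreasing in $\rho$. Let $X=\{v\in C(\mathbb R^n):\|v\|_1<\infty\}$. As in [DSV], we define $L$ on $X$ after subtracting a constant:
$$\langle\hat Lv,\zeta\rangle=\int v(y)\Big(L^*\zeta(y)+\mathbf 1_{|y|>1}K(y)\int\zeta\Big)dy,\qquad\zeta\in C_c^\infty .$$
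The bracket is $O(|y|^{-n-2s-1})$, so the integral converges. Testing with $\int\zeta=0$ shows that, up to additive constants, $\hat L$ commutes with translations, scales with order $2s$, annihilates affine functions, and agrees with $L$ on bounded functions.

If $\chi\in C_c^\infty$ equals $1$ near a closed ball $\overline B$, then
$$\hat Lv=L(\chi v)+H_v\ \text{ in }B,\qquad\|H_v\|_{C^{0,1}(B)}\le C\|v\|_1,\tag{3}$$
where $H_v(x)=\int v(y)\big[\mathbf 1_{|y|>1}K(y)-(1-\chi(y))K(x-y)\big]dy$. All our cutoffs take values in $[0,1]$.

Suppose $L_j\to L$, and $v_j\to v$ locally uniformly with $\|v_j\|_1$ bounded. By dominated convergence, $\hat L_jv_j\to\hat Lv$ in distributions and $H_{v_j}\to H_v$ uniformly in $B$.

### Model solutions

On functions of $t=x\cdot e$, the operator $L$ acts as $m(-\partial_t^2)^s+(b\cdot e)\partial_t$ with $m>0$. For $0<\sigma<\min\{1,2s\}$ and $t>0$ we have the classical formula
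$$Lt_+^\sigma=\Big(\frac m\pi\Gamma(1+\sigma)\Gamma(2s-\sigma)\sin\pi(s-\sigma)+\sigma\,b\cdot e\Big)t^{\sigma-2s}.\tag{4}$$
The coefficient has the sign of $\gamma_L(e)-\sigma$. So for $\gamma=\gamma_L(e)$, the distribution $Lt_+^\gamma$ vanishes for $t>0$. It is negative for $t<0$ and homogeneous of degree $\gamma-2s>-1$. Integrating once, we see that
$$Q^L_{e,t}(x)=(x\cdot e-t)_+^{p_L(e)}\quad\text{satisfies}\quad\hat LQ^L_{e,t}=\mathrm{const}+c_1(x\cdot e-t)_-^{p_L(e)-2s},\quad c_1>0.\tag{5}$$
We often omit the superscript $L$. Since $1<p_L<q$ and $p_L$ is $C^1$ in $e$, the map $(e,t)\mapsto Q_{e,t}\in X$ is $C^1$. Both this map and its differential are jointly continuous in $(L,e,t)$.

### Quoted facts

**(I) Interior estimate.** If $v\in X$ and $\hat Lv=g+k$ in $B_1$ with $k$ constant, then for $0<\sigma<2s$,
$$|k|+\|v\|_{C^\sigma(B_{1/2})}\le C_\sigma\big(\|v\|_1+\|g\|_{L^\infty(B_1)}\big).$$
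The bound on $k$ follows by testing. The rest is [DRSV, Theorem 1.1(a)] applied to $\chi v$, using (3).

**(K) Classification of convex solutions.** Let $w\ge0$ be convex, with $0\in\partial\{w>0\}$ and $|\nabla w|\le C(1+|x|)^{q-1}$. Suppose $L(w-w(\cdot-h))\le0$ in $\{w>0\}$ for all $h$. Then $w=\kappa Q_{e,0}$ for some $e$ and some $\kappa>0$.

This is [CRS, Theorem 4.1] for $b=0$ and [FR, Theorem 4.1] for $s=1/2$; see also [FRS, §2]. Those statements also assume $w\in C^1$ and $L\nabla w=0$ in $\{w>0\}$. The first property follows from [CRS, Proposition 2.4] and [FR, Proposition 3.3]. The second follows on dividing by $|h|$ and using both $h$ and $-h$.

**(T) Touching principle.** Let $V\in C_b$ satisfy $LV\le g$ in distributions near $x_1$, with $g$ continuous. Suppose $V-\psi$ has a global maximum at $x_1$, where $\psi$ is continuous, is $C^2$ near $x_1$, and grows with an exponent less than $2s$. Then $L\psi(x_1)\le g(x_1)$. This is the standard fact, proved by mollification, that continuous distributional subsolutions are viscosity subsolutions.

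**(R) Resolvent estimate.** If $0<\alpha<\min\{1,2-2s\}$ and $2s+\alpha\neq1$, then $\|(L+1)^{-1}g\|_{C^{2s+\alpha}}\le C\|g\|_{C^\alpha}$.

Indeed, $e^{-tL}$ is convolution with a probability measure that has the heat kernel of $C^{-1}(-\Delta)^s$ as a convolution factor. Hence $|\delta_h^2e^{-tL}g|\le C\|g\|_{C^\alpha}\min\{|h|^\alpha,|h|^2t^{(\alpha-2)/2s}\}$, and we integrate against $e^{-t}dt$.

### Maximum principle lemmas

Fix $\sigma_0=(p_--1)/2$.

**Lemma 1.** *Let $0\le V\in C_c(\mathbb R^n)$ and $M>0$.*

*(a) If $LV\le-M$ in $B_r(z)\cap\{V>0\}$ and $C\|V\|_\infty<Mr^{2s}$, then $V=0$ in $B_{r/4}(z)$.*

*(b) If $LV\le M$ in $B\cap\{V>0\}$ for a ball $B$, then $LV\le M$ in $B$.*

*(c) Let $v\in X$, $R\ge1$ and $|t|\le1$. Suppose $\hat Lv\le M$ in $B_{4R}\cap\{v>0\}$ and $v\le0$ in $B_{4R}\cap\{x\cdot e\le t\}$. Then $v\le C_R(M+\|v\|_1)(x\cdot e-t)_+^{\sigma_0}$ in $B_R$.*

*Proof.* Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ on $B_{1/4}$ and $\zeta=1$ outside $B_{1/2}$.

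(a) Otherwise $V-\|V\|_\infty\zeta((\cdot-z)/r)$ has a positive maximum in $B_r(z)\cap\{V>0\}$. Then (T) gives $-C\|V\|_\infty r^{-2s}\le-M$, a contradiction.

(b) Let $V_\varepsilon$ be a mollification of $V$. Let $\Phi$ be smooth and convex, with $0\le\Phi'\le1$, $\Phi=0$ on $(-\infty,\delta]$, and $|\Phi(t)-t|\le2\delta$ for $t\ge0$. For small $\varepsilon$, $V>0$ on the $\varepsilon$-neighbourhood of $\{V_\varepsilon\ge\delta\}$. Hence $L\Phi(V_\varepsilon)\le\Phi'(V_\varepsilon)LV_\varepsilon\le M$ on any given compact subset of $B$. Let $\varepsilon\to0$, and then $\delta\to0$.

(c) Take $\chi=1$ near $\overline B_{4R}$ and set $\psi=N(x\cdot e-t)_+^{\sigma_0}+\|\chi v\|_\infty\zeta(x/4R)$. A positive maximum of $\chi v-\psi$ would lie in $B_{2R}\cap\{v>0\}$, where $x\cdot e>t$. At that point (T) and (3) give $L\psi\le M+C_R\|v\|_1$, while (4) gives $L\psi\ge N/C_R-C_R\|v\|_1$. This is impossible when $N$ is a large multiple of $M+\|v\|_1$. ∎

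**Definition.** A function $0\le w\in X$ is an *$(L,F)$-solution* in an open set $U$ if, for some constant $k$,
$$\hat Lw\ge F+k\ \text{ in }U,\qquad\hat Lw=F+k\ \text{ in }U\cap\{w>0\}.$$

**Lemma 2.** *Let $w$ be an $(L,F)$-solution in $B_{4R}$, $R\ge1$, with $0\in\partial\{w>0\}$. Then for $0<\sigma<2s$,*
$$|k|+\|w\|_{C^\sigma(B_R)}\le C_{R,\sigma}\big(\|w\|_1+\|F\|_{L^\infty(B_{4R})}\big).$$

*Proof.* Normalize the bracket to $1$, and let $V=\chi w$ with $\chi=1$ on $B_{3R}$. By (3), $LV\ge k-C$ in $B_{2R}$ and $LV\le k+C$ in $B_{2R}\cap\{V>0\}$. Testing gives $k\le C$. Since $V$ does not vanish near $0$, Lemma 1(a) gives $k\ge-C$. By Lemma 1(b), $|LV|\le C$ in $B_{2R}$. Now apply (I). ∎

## 3. Liouville theorems

**Lemma 3.** *Let $v\in X$.*

*(a) If $\hat Lv$ is constant in $\mathbb R^n$, then $v$ is affine.*

*(b) If $v=0$ in $\{x\cdot e\le0\}$ and $\hat Lv$ is constant in $\{x\cdot e>0\}$, then*
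$$v=\dot\kappa\,Q_{e,0}+\dot t\,\partial_tQ_{e,0}+\dot e\cdot\nabla_eQ_{e,0}\quad\text{for some }\dot\kappa,\dot t\in\mathbb R,\ \dot e\perp e .$$

*Proof.* We prove (b), with $e=e_n$ and $\gamma=\gamma_L(e_n)$. Part (a) follows from the argument of Step 1, using only (I) and differences in all directions.

*Step 1: tangential differences* (as in [RS]). Suppose $\|v\|_1\le1$. Testing bounds the constant $\hat Lv$, so Lemma 1(c) gives $|v|\le C(x_n)_+^{\sigma_0}$ in $B_2$. For $x\in B_1$ with $x_n>0$, the function $x_n^{-\sigma_0}v(x+x_n\,\cdot)$ is then bounded in $X$. By (I), $[v]_{C^{\sigma_0}(B_{x_n/2}(x))}\le C$. Together, these two bounds give $[v]_{C^{\sigma_0}(B_1)}\le C$.

By scaling, if $|v|\le C(1+|x|)^{q'}$ with $0\le q'\le q$, then $[v]_{C^{\sigma_0}(B_R)}\le CR^{q'-\sigma_0}$ for $R\ge1$. If $q'<\sigma_0$, then $v$ is constant. Otherwise, each $\Delta_hv$ with $h\perp e_n$ is a solution with growth exponent $q'-\sigma_0$.

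Thus all tangential differences of some fixed order vanish, and $v$ is a polynomial in $x_1,\dots,x_{n-1}$. Since $q<2$,
$$v=V_0(x_n)+\sum_{i<n}x_iV_i(x_n).$$

*Step 2: one dimension.* We show that a solution $V(x_n)$ is a linear combination of $t_+^\gamma$ and $t_+^{1+\gamma}$, where $t=x_n$. Integrating out the other variables gives
$$\int_{\mathbb R} V\,L^*Z'\,dt=0\qquad\text{for all }Z\in C_c^\infty(0,\infty).\tag{6}$$
This extends to smooth $Z$ supported in some $[\delta,\infty)$, $\delta>0$, such that $Z$ and its derivatives are $O(t^{-3})$. To see this, split $Z$ by a partition of unity into pieces $Z_j$ supported in $[j-1,j+1]$. Then $\int|V||L^*Z_j'|\le C(1+j)^{q-3}$, which is summable.

Let $I_\pm^\mu$ denote convolution with $t_\pm^{\mu-1}/\Gamma(\mu)$, whose symbol is $(\pm i\xi)^{-\mu}$. By the definition of $\gamma$, the symbol of $L^*$ has the Wiener–Hopf factorization $c_2(-i\xi)^\gamma(i\xi)^{2s-\gamma}$ with $c_2>0$. Both exponents lie in $(0,1)$.

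For $\phi\in C_c^\infty(0,\infty)$ take $Z=I_+^{2s-\gamma}\phi'''$. Then $L^*Z'=-c_2I_-^{1-\gamma}\phi^{(5)}$, and (6) becomes $\int(I_+^{1-\gamma}V)\,\phi^{(5)}=0$. So $I_+^{1-\gamma}V$ is a polynomial on $(0,\infty)$, and it vanishes at $0$. Applying $\partial_tI_+^\gamma$ shows that $V$ is a finite combination of the powers $t_+^{\gamma+j}$, $j\ge0$. The growth bound leaves only $j=0,1$.

*Step 3.* Each $V_i=\Delta_{e_i}v$, $1\le i<n$, is a one-dimensional solution. Since $2+\gamma>q$, the growth of $v$ forces $V_i$ to be a multiple of $t_+^\gamma$. Differentiating (5) with respect to $e$ in the direction $e_i$ gives a solution of the form
$$e_i\cdot\nabla_eQ_{e_n,0}=(1+\gamma)x_i(x_n)_+^\gamma+d_i(x_n)_+^{1+\gamma}\log|x_n| .\tag{7}$$
Subtracting multiples of these from $v$ leaves a one-dimensional solution, to which Step 2 applies. ∎

For $b=0$, the convexity of blow-ups was proved in [RTW] by a Bernstein technique. We obtain it instead from the cutoff device of [PP].

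**Lemma 4.** *If $w$ is an $(L,0)$-solution in $\mathbb R^n$ and $0\in\partial\{w>0\}$, then $w=\kappa Q_{e,0}$ for some $e$ and some $\kappa>0$.*

*Proof.* The solutions $w_R=R^{-q}w(R\,\cdot)$, $R\ge1$, are bounded in $X$. Call $\sigma\in(0,2)\setminus\{1\}$ *good* if they are bounded in $C^\sigma(B_{1/2})$. By rescaling, they are then bounded in $C^\sigma$ of every ball. By Lemma 2, all $\sigma<2s$ are good.

Let $\sigma>(2s-1)_+$ be good, and let
$$0<\alpha<\min\{1,\ 2-2s,\ \sigma,\ \sigma+1-2s\},\qquad 2s+\alpha\ne1 .$$
Take cutoffs $\chi=1$ on $B_3$ and $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$. Set $V=\chi w_R$ and $U=\eta V$. The product rule gives
$$LU=\eta LV+VL\eta-J,\qquad J=\int\Delta_y\eta\,\Delta_yV\,K(y)\,dy .$$
Choose $\mu\in(0,1)$ with $2s-1<\mu\le\sigma-\alpha$. Then $|\Delta_yV|\le C\min\{1,|y|^\mu\}$ and $|\Delta_h\Delta_yV|\le C|h|^\alpha\min\{1,|y|^\mu\}$, so $\|J\|_{C^\alpha}\le C$. By (3) and Lemma 2,
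$$(L+1)U\ge g\ \text{ in }\mathbb R^n,\quad\text{with equality in }\{U>0\},$$
where $g=\eta(k_R-H_{w_R})+VL\eta-J+U$ is bounded in $C^\alpha$ and $k_R$ is the constant belonging to $w_R$. By (R), $\psi=(L+1)^{-1}g$ is bounded in $C^{2s+\alpha}$.

Let $D$ be either $-\Delta_h$ or $-\delta_h^2$. In the set $\{DU>0\}\subset\{U>0\}$ we have $(L+1)(DU-D\psi)\le0$. If $\sup(DU-D\psi)>\|D\psi\|_\infty$, the supremum is attained in this set, which contradicts (T). Hence
$$-\Delta_hU\le2\|\Delta_h\psi\|_\infty,\qquad-\delta_h^2U\le2\|\delta_h^2\psi\|_\infty\le C|h|^{2s+\alpha}.$$

When $s<1/2$, the first inequality shows that every exponent below $\min\{1,\sigma+2s\}$ is good. Iterating, we find in all cases that every $\sigma<\max\{1,2s\}$ is good. We may therefore choose $\alpha$ with $2s+\alpha>q$.

For fixed $x,h$ and large $R$, the second inequality gives $\delta_h^2w(x)\ge-CR^{q-2s-\alpha}|h|^{2s+\alpha}$. Letting $R\to\infty$ shows that $w$ is convex. Hence $|\nabla w|\le C(1+|x|)^{q-1}$. Also $L(w-w(\cdot-h))=\hat Lw-(\hat Lw)(\cdot-h)\le0$ in $\{w>0\}$. Now apply (K). ∎

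**Lemma 5.** *Let $w_j$ be $(L_j,F_j)$-solutions in $B_{R_j}$, with $R_j\to\infty$. Assume $0\in\partial\{w_j>0\}$, $\|w_j\|_1\le C$ and $\|F_j\|_{L^\infty(B_{R_j})}\to0$. Along a subsequence, $L_j\to L$ and $w_j\to\kappa Q^L_{e,0}$ locally uniformly, with $\kappa\ge0$. If $\kappa>0$, then on each compact subset of $\{x\cdot e<0\}$ we have $w_j=0$ for large $j$.*

*Proof.* By Lemma 2 we may assume $k_j\to k$ and $w_j\to w$, where $w$ is a global $(L,0)$-solution with $w(0)=0$. By Lemma 4, either $w\equiv0$, or $w=\kappa Q_{e,t}$ with $\kappa>0$ and $t\ge0$.

In the second case, let $z\cdot e<t$. Choose $\chi$ supported in $\{x\cdot e<t\}$ and equal to $1$ near some $\overline B_r(z)$. By (3) and (5), $H_w=\hat Lw\ge k+2\delta$ in $B_r(z)$ for some $\delta>0$. So for large $j$,
$$L_j(\chi w_j)=F_j+k_j-H_{w_j}\le-\delta\quad\text{in }B_r(z)\cap\{w_j>0\}.$$
Since $\|\chi w_j\|_\infty\to0$, Lemma 1(a) gives $w_j=0$ in $B_{r/4}(z)$. This is impossible for $z=0$, so $t=0$. ∎

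## 4. Linear excess decay

**Lemma 6.** *For $\kappa\ge\kappa'\ge0$ and $|t|,|t'|\le1$,*
$$|\kappa-\kappa'|+\kappa\big(|e-e'|+|t-t'|\big)\le C\|\kappa Q^L_{e,t}-\kappa'Q^L_{e',t'}\|_1 .$$

*Proof.* By homogeneity take $\kappa=1$. Suppose the inequality fails along a sequence, with $L_j\to L$. A nonzero function $\kappa Q_{e,t}$ determines its parameters, so both triples of parameters converge, along a subsequence, to the same limit. Dividing by the distance between the triples produces a nonzero vector in the kernel of the differential of $(\kappa,e,t)\mapsto\kappa Q_{e,t}$. But $Q$, $\partial_tQ$ and the $n-1$ derivatives in $e$ are linearly independent, as one reads off from formula (7) and its translates. ∎

Let $E(\rho)=\inf_{P\in\mathcal M_\rho}\|w-P\|_\rho$. We use this in two situations.

* **(A)** $w$ is an $(L,F)$-solution with $0\in\partial\{w>0\}$, and $\mathcal M_\rho=\{\kappa Q^L_{e,t}:\kappa\ge0,\ |e|=1,\ |t|\le\rho\}$.
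* **(B)** $w\in X$ solves $\hat Lw=F+\mathrm{const}$, and $\mathcal M_\rho$ is the space of affine functions.

Fix $\theta\in(0,1)$ by $9\theta^q=\theta^{q_1}$.

**Proposition 7.** *There is $R_0\ge1$ such that, if (A) or (B) holds in $B_{R_0\rho}$, then*
$$E(\theta\rho)\le\theta^{q_1}E(\rho)+R_0\rho^{2s}\|F\|_{L^\infty(B_{R_0\rho})}.$$

*Proof.* By scaling take $\rho=1$. Suppose the claim fails for $R_0=j$, with data $w_j,L_j,F_j$. Multiply by constants so that $E_j(\theta)=9\theta^q$. Then $E_j(1)<1$ and $\|F_j\|_{L^\infty(B_j)}\to0$. Choose $P_j\in\mathcal M_1$ such that $v_j=w_j-P_j$ has $\|v_j\|_1\le1$.

We pass to subsequences freely, and assume $L_j\to L$. It suffices to find $v\in X$ and $P_j'\in\mathcal M_\theta$ with
$$v_j\to v\ \text{ locally uniformly},\qquad P_j'-P_j\to v\ \text{ in }X.\tag{8}$$
Indeed, $\|v_j-v\|_1\le2$, so (8) gives the contradiction
$$9\theta^q\le\limsup_j\|w_j-P_j'\|_\theta\le2\sup_{|x|\ge1}\frac{(1+|x|)^q}{(1+|x|/\theta)^q}\le8\theta^q .$$

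In situation (B), (I) gives a limit $v$, which is affine by Lemma 3(a). Take $P_j'=P_j+v$.

In situation (A), write $P_j=\kappa_jQ^{L_j}_{e_j,t_j}$, with $e_j\to e$ and $t_j\to t$.

*Case 1: $\kappa_j$ is bounded.* Then $P_j$ converges in $X$. By Lemma 5, $w_j\to\kappa'Q^L_{e',0}$ locally uniformly. Take $P_j'=\kappa'Q^{L_j}_{e',0}$.

*Case 2: $\kappa_j\to\infty$.* Then $w_j/\kappa_j\to Q^L_{e,t}$ in $X$. By Lemma 5, $t=0$, and $v_j$ eventually vanishes on each compact subset of $\{x\cdot e<0\}$.

Both $w_j$ and $P_j$ solve obstacle problems. Let $k_j'$ be the difference of their constants. Then, in $B_j$,
$$\hat L_jv_j\le F_j+k_j'\ \text{ on }\{w_j>0\}\supset\{v_j>0\},\qquad\hat L_jv_j\ge F_j+k_j'\ \text{ on }\{P_j>0\}\supset\{v_j<0\}.$$
On each compact subset of $\{x\cdot e>0\}$, equality eventually holds. By (I), $k_j'$ is bounded and the $v_j$ are equicontinuous there.

For all $R\ge1$ and $\delta\in(0,1)$, Lemma 1(c) applied to $\pm v_j$ gives
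$$|v_j|\le C_R(x\cdot e+\delta)_+^{\sigma_0}\quad\text{in }B_R,\ \text{ for large }j .$$
Hence $v_j$ converges locally uniformly in $\mathbb R^n$ to a function $v$ as in Lemma 3(b). With $\dot\kappa,\dot t,\dot e$ from that lemma, let $P_j'$ have the parameters
$$\kappa_j'=\kappa_j+\dot\kappa,\qquad t_j'=t_j+\dot t/\kappa_j,\qquad e_j'=\frac{e_j+\dot e/\kappa_j}{|e_j+\dot e/\kappa_j|}.$$
Since $t_j'\to0$, we have $P_j'\in\mathcal M_\theta$ for large $j$. Continuity of the differential of $Q$ gives (8). ∎

## 5. The gradient estimate

**Proposition 8.** *Let $0\le w\le1$ be continuous on $\mathbb R^n$. Let $\omega:(0,1]\to(0,1]$ be such that $\omega(r)/r^\varepsilon$ is nondecreasing, for some $\varepsilon>0$. Suppose that for each $z\in B_2$, $w$ is an $(L_z,F_z)$-solution in $B_1(z)$, with $L_z\in\mathscr L$ and*
$$|F_z|\le r^{1-2s}\omega(r)\quad\text{in }B_r(z),\qquad0<r\le1 .$$
*Suppose also that $\gamma(z)=\min_e\gamma_{L_z}(e)$ is Hölder continuous. Then for $x,y\in B_{1/2}$,*
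$$|\nabla w(x)|\le C,\qquad|\nabla w(x)-\nabla w(y)|\le C\omega_x^*(|x-y|).$$
*Here $C$ depends only on $n,s,\Lambda,\varepsilon$ and the Hölder bound for $\gamma$.*

*Proof.* The function $\omega_x^*(r)/r^{\gamma(x)}$ is nonincreasing. Moreover,
$$\omega\le C\omega_x^*,\qquad\omega_z^*(r)\le C\omega_x^*(r)\ \text{ if }|x-z|\le r,\qquad\sum_{j\ge0}\omega_x^*(2^{-j}r)\le C\omega_x^*(r).\tag{9}$$
The first bound follows from the monotonicity of $\omega$. The second holds because $r^{-|\gamma(x)-\gamma(z)|}\le C$. The third follows from $\omega_x^*(2^{-j}r)\le2^{-j\gamma(x)}\omega_x^*(r)+Cj2^{-j\min\{\gamma(x),\varepsilon\}}\omega(r)$.

*Step 1: iteration.* Translate a given point of $B_2$ to the origin, and suppose (A) or (B) holds in $B_d$, $d\le1$. Let $p=1+\gamma(0)$, $\rho_j=\theta^jd/R_0$ and $E_j=E(\rho_j)$. Proposition 7 gives
$$\rho_{j+1}^{-p}E_{j+1}\le\theta^{q_1-p}\rho_j^{-p}E_j+C(\theta^jd)^{1-p}\omega(\theta^jd).$$
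Since $p\le p_+<q_1$, summation yields
$$\sum_{i\le j}\rho_i^{-p}E_i\le C\Big(d^{-p}\|w\|_d+1+\int_{\theta^jd}^1\omega(t)t^{-p}dt\Big).\tag{10}$$

*Step 2: free boundary points.* In situation (A) take $d=1$. Let $P_j=\kappa_jQ_{e_j,t_j}\in\mathcal M_{\rho_j}$ attain $E_j$, and put $p_j=p_L(e_j)\ge p$ and $\lambda_j=\kappa_j\rho_j^{p_j}$. We have $\|P_j-P_{j+1}\|_{\rho_j}\le E_j+\theta^{-q}E_{j+1}$. Lemma 6, rescaled by $\rho_j$, gives
$$|\theta^{-p_{j+1}}\lambda_{j+1}-\lambda_j|+\lambda_j\Big(|e_{j+1}-e_j|+\frac{|t_{j+1}-t_j|}{\rho_j}\Big)\le C(E_j+E_{j+1}).\tag{11}$$
In particular,
$$\rho_{j+1}^{-p}\lambda_{j+1}\le\rho_j^{-p}\lambda_j+C\rho_j^{-p}(E_j+E_{j+1}).$$
Also $\lambda_0\le C$ and $\|w\|_{\rho_j}\le C\lambda_j+E_j$. Summing and using (10), we obtain
$$\|w(z+\cdot)\|_r\le Cr\,\omega_z^*(r)\qquad\text{for }z\in B_2\cap\partial\{w>0\},\ 0<r\le1.\tag{12}$$

*Step 3: all points.* Let $x\in B_1$ and $d=\min\{1,\operatorname{dist}(x,\partial\{w>0\})\}$. For $d\le r\le1$ we have $\|w(x+\cdot)\|_r\le Cr\omega_x^*(r)$. This is trivial if $d=1$. Otherwise it follows from (9) and from (12) at a nearest free boundary point.

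If $d>0$, then in $B_d(x)$ either $w\equiv0$ or $w>0$. In the latter case we apply (10) in situation (B). In every case,
$$\inf_{\ell\text{ affine}}\ \sup_{B_r(x)}|w-\ell|\le Cr\,\omega_x^*(r)\qquad\text{for }0<r\le1 .$$

Compare these affine functions at consecutive dyadic radii and sum, using (9). It follows that $w$ is differentiable at $x$, that $|\nabla w(x)|\le C$, and that
$$\sup_{B_r(x)}|w-w(x)-\nabla w(x)\cdot(\cdot-x)|\le Cr\,\omega_x^*(r).$$
For $r=|x-y|\le1/2$, compare the expansions at $x$ and at $y$ on $B_r(x)\subset B_{2r}(y)$, and use (9) again. For $r>1/2$ the gradient bound suffices. ∎

## 6. Proof of Theorem A

The following comparison lemma holds for all $s$ and all bounded $b$.

**Lemma 9.** *Let $c\ge c_0>0$ and $C_0=\max\{1,1/c_0\}$. Put $N[v]=\min\{\mathcal Lv-f,v-\varphi\}$. Let $u$ be a viscosity solution of $N[u]=0$, let $v\in C_b^2$, and let $\delta\ge0$. If $N[v]\ge-\delta$, then $u\le v+C_0\delta$. If $N[v]\le\delta$, then $u\ge v-C_0\delta$.*

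*Proof.* Suppose $N[v]\ge-\delta$ and $S=\sup(u-v)>C_0\delta$. Let $\zeta$ be a translate of a fixed bump function, equal to $1$ at a point where $u-v>S-\varepsilon$. Then $u-v+\varepsilon\zeta$ attains a maximum $S'>S$ at some $x_1$.

For small $\varepsilon$ we have $u(x_1)>v(x_1)+\delta\ge\varphi(x_1)$. Testing with $v-\varepsilon\zeta+S'$ gives $0\ge-\delta-C\varepsilon+c_0S$, which is false for small $\varepsilon$.

The second claim is symmetric. At the touching point, $v>u+\delta\ge\varphi+\delta$, which forces $\mathcal Lv-f\le\delta$ there. ∎

By mollification, the lemma also holds for $v\in C^\beta$ with $\beta>\max\{1,2s\}$. This proves the uniqueness in Theorem A.

**Step 1: reduction.** Extend $\omega$ by $1$ to $r\ge1$. For $|x-x'|=r\le1$,
$$|\delta_y^2\varphi(x)-\delta_y^2\varphi(x')|\le C\min\{|y|,r\}\,\omega(|y|).$$
Since $2s-1<\alpha_0\le\alpha_1<2s$, integrating against $|y|^{-n-2s}$ gives at most $Cr^{1-2s}\omega(r)$. Also $r\le r^{1-2s}\omega(r)$, and $\omega(r)\le r^{1-2s}\omega(r)$ when $s\ge1/2$. Hence $f=-\mathcal L\varphi$ is bounded and has modulus $Cr^{1-2s}\omega(r)$. With $w=u-\varphi$, problem (1) becomes
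$$\min\{\mathcal Lw-f,\ w\}=0.\tag{13}$$

Fix $\beta$ with $\max\{1,2s\}<\beta<\min\{1+\alpha_0,p_-\}$, and put $\alpha=\beta-2s\in(0,1)$. The coefficients and $f$ lie in $C^\alpha$. The computation above, with $\omega=r^{\beta-1}$, shows that $\mathcal L:C^\beta\to C^\alpha$ is bounded.

**Step 2: a priori estimate.** Let $w\in C^\beta$ solve (13), with any $f\in C^\alpha$. Put $L_z=A_z+b(z)\cdot\nabla$ if $s=1/2$, and $L_z=A_z$ otherwise. Then $w$ is an $(L_z,F_z)$-solution, where
$$F_z=G_z-G_z(z),\qquad G_z=f+(L_z-\mathcal L)w .$$
Fix $\beta'$ with $\max\{1,2s\}<\beta'<\beta$, and with $\beta'\ge1+\alpha$ if $s>1/2$. In $B_r(z)$,
$$|F_z|\le\operatorname*{osc}_{B_r(z)}f+Cr^{1-2s}\omega(r)\|w\|_{C^{\beta'}}+\Lambda\mathbf 1_{s>1/2}\sup_{B_r(z)}|\nabla w-\nabla w(z)| .\tag{14}$$
This is at most $Cr^\alpha(\|f\|_{C^\alpha}+\|w\|_{C^{\beta'}})$.

Apply Proposition 8, with the modulus $r^{\beta-1}$, to the translates of a multiple of $w$. Since $\beta<p_-$, we get $\|w\|_{C^\beta}\le C(\|f\|_{C^\alpha}+\|w\|_{C^{\beta'}})$. By interpolation,
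$$\|w\|_{C^\beta}\le C\big(\|f\|_{C^\alpha}+\|w\|_\infty\big).\tag{15}$$

**Step 3: existence when $\inf c>0$.** First consider the operator $L+1$, where $L=A_0$. The map
$$w\mapsto(L+1+\varepsilon^{-1})^{-1}(f+\varepsilon^{-1}w_+)$$
is a contraction in the supremum norm, and preserves the set $\{\|w\|_\infty\le\|f\|_\infty,\ [w]_{C^\alpha}\le[f]_{C^\alpha}\}$. Its fixed point satisfies $(L+1)w_\varepsilon=f+\varepsilon^{-1}(w_\varepsilon)_-$ and $w_\varepsilon\ge-\varepsilon\|f\|_\infty$.

A locally uniform limit $w\in C^\alpha$ is an $(L,f-w)$-solution with constant $k=0$. By Proposition 8, $w\in C^\beta$, so $w$ is a classical solution.

Now let $\mathcal L_t=(1-t)(L+1)+t\mathcal L$ for $0\le t\le1$. By (15) and Lemma 9, all $C^\beta$ solutions of (13) for $\mathcal L_t$ satisfy $\|w\|_{C^\beta}\le C_1\|f\|_{C^\alpha}$, uniformly in $t$.

Suppose (13) is solvable for $\mathcal L_t$ and every $f\in C^\alpha$, and call the solution $S_tf$. If $|t'-t|$ is below a fixed positive constant, then
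$$v\mapsto S_t\big(f+(\mathcal L_t-\mathcal L_{t'})v\big)$$
maps $\{\|v\|_{C^\beta}\le2C_1\|f\|_{C^\alpha}\}$ into itself. This set is convex, and compact for locally uniform convergence. On it, $v_j\to v$ implies $\mathcal L_\tau v_j\to\mathcal L_\tau v$ pointwise for each $\tau$. Together with uniqueness, this makes the map continuous.

The Schauder–Tychonoff theorem gives a fixed point, which solves (13) for $\mathcal L_{t'}$. In finitely many steps we reach $t=1$. Lemma 9 with $v=0$ and $v=1$ gives $0\le u\le1$.

**Step 4: the sharp modulus.** By (15), $\|w\|_{C^\beta}\le C$, independently of $\inf c$. If $s\le1/2$, then (14) and Proposition 8 give the modulus $C\omega_x^*$ for $\nabla w$.

If $s>1/2$, let $\mu$ be the modulus of continuity of $\nabla w$. By (14), Proposition 8 applies with a multiple of $\omega(r)+r^{2s-1}\mu(r)$. It gives
$$\frac{\mu(r)}{r^s}\le C\frac{\omega^*(r)}{r^s}+C\int_r^1t^{2s-2}\,\frac{\mu(t)}{t^s}\,dt .$$
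The weight $t^{2s-2}$ is integrable and $\omega^*(r)/r^s$ is nonincreasing. Gronwall's inequality therefore yields $\mu\le C\omega^*$.

Since $\omega\le C\omega_x^*$, the same bound holds for $\nabla u$.

**Step 5: general $c\ge0$.** Solve with $c+\varepsilon$ in place of $c$ and let $\varepsilon\to0$. The bounds in Step 4 are uniform, so a subsequence converges to the required solution. ∎

## 7. Proofs of Theorems B and D

*Proof of Theorem B.* Write $\mathcal L=L+1$ and choose $e$ with $\gamma_L(e)=\gamma:=\underline\gamma$. All functions below depend only on $t=x\cdot e$. Take a cutoff $\chi$ equal to $1$ on $[-1,1]$, and set
$$w_0=\chi\,t_+^{1+\gamma},\qquad\mu_0=c_1\chi\,t_-^{1+\gamma-2s},\qquad f_0=Lw_0-\mu_0,$$
with $c_1$ from (5). By (3) and (5), $f_0$ is Lipschitz near $0$. Away from $0$ it is smooth with bounded derivatives.

With $\epsilon_j=2^{-j}\omega(2^{-j})$ for $j\ge0$, define
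$$w=\sum_j\epsilon_jw_0(2^jt),\qquad\mu=\sum_j\epsilon_j2^{2sj}\mu_0(2^jt),\qquad\varphi_j=-(L+1)^{-1}\big[\epsilon_j(2^{2sj}f_0+w_0)(2^jt)\big].$$
By (R), $\|\varphi_j\|_{C^{1+\sigma}}\le C_\sigma2^{j\sigma}\omega(2^{-j})$ for $(2s-1)_+<\sigma<\min\{1,2s\}$. Use some $\sigma<\alpha_0$ when $2^{-j}<r$, and some $\sigma>\alpha_1$ otherwise. Summing shows that $\varphi=\sum\varphi_j$ lies in $C^1$ and that $\nabla\varphi$ has modulus $C\omega(r)$.

The series for $w$ and $\varphi$ converge in $C^\beta$, with $\beta$ as in §6. The function $u=w+\varphi$ satisfies $\mathcal Lu=\mu\ge0$ and $\mu w=0$, so it is the solution of (1). For $0<t\le1$,
$$\sum_{2^{-j}\ge t}2^{j\gamma}\omega(2^{-j})\ge C^{-1}t^{-\gamma}\omega^*(t).$$
Hence $w(t)\ge C^{-1}t\,\omega^*(t)$ and $\mu(-t)\ge C^{-1}t^{1-2s}\omega^*(t)$.

If $u\in C^{1+\gamma}$, then $\mu\in C^{1+\gamma-2s}$. Since $\mu(0)=0$, the ratio $\omega^*(t)/t^\gamma$ is then bounded, which is (2). Finally, divide $u$ and $\varphi$ by a constant to normalize. ∎

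*Proof of Theorem D(i).* We may assume $\beta<q$. Take $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{7/8}$. Then $w=\chi(u-\varphi)$ is an $(A,F)$-solution in $B_{3/4}$, where
$$F=-A(\chi\varphi)-A((1-\chi)u),\qquad\|F\|_{C^{\beta-2s}(B_{3/4})}\le C\big(\|\varphi\|_{C^\beta(B_1)}+\|u\|_\infty\big).$$
Apply Proposition 8 with $\omega=r^{\beta-1}$, after a fixed dilation around each point of $B_{1/2}$. Here $\omega^*(r)\le Cr^s$. ∎

*Proof of Theorem D(ii).* Let $w=u-\varphi$. By Theorem A, $\nabla w\in C^s$ when $s>1/2$. So (14) gives $|F_z|\le Cr^{\beta-2s}$ in $B_r(z)$, for some $\beta$ with $1+\bar\gamma<\beta<\min\{q_1,1+\alpha_0\}$. Put $2\tau=\beta-1-\bar\gamma$.

At a free boundary point $z$, use the notation of Step 2 of Proposition 8. Proposition 7 gives $E_j\le C\rho_j^\beta$. Let $\delta_j=\rho_j^\beta/\lambda_j$. By (11), there is $\delta_*>0$ such that $\delta_j\le\delta_*$ implies
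$$\delta_{j+1}\le\frac{\theta^{2\tau}\delta_j}{1-C\delta_j}\le\theta^\tau\delta_j .$$

If $\delta_j>\delta_*$ for all $j$, the expansion holds with $\kappa_z=0$.

Otherwise $\delta_j$ decays geometrically from some index $j_0$ on. We sum (11), using that $t_j\to0$ and that $p_{L_z}$ is Lipschitz in $e$. This gives $e_z$ and $\kappa_z>0$ such that, with $p_z=p_{L_z}(e_z)$,
$$|e_j-e_z|+\frac{|t_j|}{\rho_j}+\Big|\log\frac{\lambda_j}{\kappa_z\rho_j^{p_z}}\Big|\le C\delta_j\qquad(j\ge j_0).$$
Since $\lambda_j\delta_j=\rho_j^\beta$, it follows that
$$\|w(z+\cdot)-\kappa_zQ^{L_z}_{e_z,0}\|_r\le Cr^\beta\quad\text{for }r\le\rho_{j_0},\qquad\kappa_z\ge C^{-1}\rho_{j_0}^\beta.\tag{16}$$
This proves the expansion.

Now let $\kappa_z>0$. At every free boundary point $y$ we have $\lambda_j\ge C^{-1}\sup_{B_{\rho_j}(y)}w-C\rho_j^\beta$. By continuity of $w$, (16) therefore holds, with one fixed large $j_0$, at all free boundary points near $z$.

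Take two such points $y,y'$, and let $r=|y-y'|$ and $t=(y'-y)\cdot e_{y'}/r$. Comparing their expansions gives
$$\big\|\kappa_yr^{p_y}Q^{L_y}_{e_y,0}-\kappa_{y'}r^{p_{y'}}Q^{L_{y'}}_{e_{y'},t}\big\|_1\le Cr^\beta .$$
Also $\|Q^{L_{y'}}_{e_{y'},t}-Q^{L_y}_{e_{y'},t}\|_1\le Cr^{\alpha_0}$. Lemma 6 now gives
$$|e_y-e_{y'}|\le C_zr^\tau,\qquad|(y'-y)\cdot e_{y'}|\le C_zr^{1+\tau}.\tag{17}$$

So near $z$, each line parallel to $e_z$ meets the free boundary at most once. Apply Lemma 5 to $r^{-p_z}w(z+r\,\cdot)$ as $r\to0$. For some arbitrarily small $r$, it shows that $w=0$ near $z-re_z$ and $w>0$ near $z+re_z$. Hence each such line close to $z$ meets the free boundary exactly once. By (17), the resulting graph is $C^{1,\tau}$. ∎

## 8. Proof of Theorem C

**Approximation.** Normalize so that $|\varphi|\le1$ and $|\nabla\varphi|\le1$. Let $T=-\varepsilon\Delta+\mathcal L+\varepsilon+\varepsilon^{-1}$. The operator $\mathcal L:C^{1+\alpha}\to C^\alpha$ is bounded, so it is a lower order term. By classical Schauder theory, the maximum principle and the continuity method, $T:C^{2+\alpha}\to C^\alpha$ is an isomorphism. Its inverse preserves positivity and has norm at most $(\varepsilon+\varepsilon^{-1})^{-1}$ in $L^\infty$.

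The iteration $u_0=0$, $u_{j+1}=\varepsilon^{-1}T^{-1}\max\{u_j,\varphi\}$ is therefore a contraction in $L^\infty$. It is bounded in $C^{2+\alpha}$ by interpolation. Its limit $u=u_\varepsilon$ satisfies $0\le u\le\|\varphi\|_\infty$ and
$$-\varepsilon\Delta u+\mathcal Lu+\varepsilon u=\varepsilon^{-1}(\varphi-u)_+.\tag{18}$$

**Uniform Lipschitz bound.** We use the Ishii–Lions method in the form of a reflection coupling; compare [BCCI]. Fix $0<\tau<\alpha+2s-1$. Let $\psi(t)=t-t^{1+\tau}$ on $[0,2t_0]$, and let $\psi$ be constant afterwards. Here $t_0<1$ is so small that $\psi'\ge1/2$ on $[0,2t_0]$. Put $N=2/t_0$, and suppose
$$\sup_{x,y}\big(u(x)-u(y)-N\psi(|x-y|)\big)>0 .$$
Only pairs with $|x-y|<t_0$ give positive values. By translating and passing to a limit of $u$ and the data, we may assume that the supremum is attained at a pair $(x,y)$.

Write $x-y=te$ with $|e|=1$ and $0<t<t_0$. Since $u(x)-u(y)>t\ge\varphi(x)-\varphi(y)$, the right-hand side of (18) is no larger at $x$ than at $y$. Maximality gives $\Delta u(x)\le\Delta u(y)$ and $\nabla u(x)=\nabla u(y)=N\psi'(t)e$. Subtracting (18) at the two points yields
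$$A_xu(x)-A_yu(y)\le CNt^\alpha.\tag{19}$$

Let $D_x(z)=u(x)-u(x+z)$, and define $D_y$ likewise. By maximality,
$$D_x(z)-D_y(z')\ge N\big(\psi(t)-\psi(|te+z-z'|)\big).\tag{20}$$
In particular $D_x\ge D_y$, $D_x(z)\ge-N\min\{|z|,1\}$ and $D_y(z)\le N\min\{|z|,1\}$.

Split each of $a(x,\cdot)$ and $a(y,\cdot)$ into their pointwise minimum and a remainder between $0$ and $Ct^\alpha$. Since $2s<1$, we obtain
$$A_xu(x)-A_yu(y)\ge\Lambda^{-1}\int_{|z|<t/4}\frac{D_x(z)-D_y(z)}{|z|^{n+2s}}\,dz-CNt^\alpha .$$
In the integral of $D_y$, substitute the reflection $z'=z-2(z\cdot e)e$. By (20), the integral is at least
$$N\int_{|z|<t/4}\frac{\psi(t)-\psi(t+2z\cdot e)}{|z|^{n+2s}}\,dz\ge C^{-1}Nt^{1+\tau-2s}.$$
Here the linear term cancels by symmetry, and $\psi''\le-C^{-1}t^{\tau-1}$ on $[t/2,3t/2]$.

With (19), this gives $t^{1+\tau-2s}\le Ct^\alpha$. As $1+\tau-2s<\alpha$, this is false for $t_0$ small, independently of $\varepsilon$. Hence $|\nabla u_\varepsilon|\le N$.

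**Existence.** A subsequence converges locally uniformly to a Lipschitz function $u$. Since $2s<1$, the functions $A_xu_\varepsilon+cu_\varepsilon$ converge locally uniformly to $g=A_xu+cu$, which is uniformly continuous.

If $G$ denotes the left-hand side of (18), that equation reads $\min\{G,\ \varepsilon G+u_\varepsilon-\varphi\}=0$. By vanishing viscosity, $u$ is a viscosity solution of the first order equation
$$\min\{b\cdot\nabla u+g,\ u-\varphi\}=0 .$$
It is therefore a viscosity solution of (1), and it satisfies (1) at every point of differentiability.

**Uniqueness.** Let $\eta_\delta$ be a standard mollifier and $u^\delta=u*\eta_\delta$. Then $\mathcal Lu^\delta=(\mathcal Lu)*\eta_\delta+o(1)$ uniformly. The function $(\mathcal Lu)*\eta_\delta$ is nonnegative, and vanishes where $u-\varphi>C\delta$. Hence $\min\{\mathcal Lu^\delta,u^\delta-\varphi\}\to0$ uniformly. If $\inf c>0$, Lemma 9 shows that every viscosity solution equals $\lim u^\delta=u$.

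**Failure of differentiability.** We may assume $b_0=b(0)\ne0$. Let $c_0=c(0)>0$. Choose $0\le\phi\in C_c^\infty(\mathbb R^n)$ such that $\Phi(t)=\phi(tb_0)$ satisfies
$$\Phi(\pm1)=0,\qquad\Phi(0)=2c_0,\qquad\Phi'\le0\ \text{ on }[0,1].$$
Take $\varphi=1-r\phi(\cdot/r)$ with $r$ small. Then $\varphi\le u\le1$, and $u$ is Lipschitz uniformly in $r$. Hence $|A_xu|\le Cr^{1-2s}$.

Suppose $u$ is everywhere differentiable. The function $W(t)=(u-\varphi)(rtb_0)/r$ satisfies $0\le W\le\Phi$. As $r\to0$, equation (1) gives, uniformly on $[-1,1]$,
$$W'\ge\Phi'-c_0-o(1),\qquad W'=\Phi'-c_0+o(1)\ \text{ where }W>0 .$$
Integrating the first relation over $[-1,0]$ gives $W(0)\ge c_0-o(1)>0$.

Let $t_*\in(0,1]$ be the first positive zero of $W$. On $(0,t_*)$ we have $W'\le-c_0/2$, so $W'(t_*)\le-c_0/2$. But $t_*$ is a minimum of $W$ on $\mathbb R$, so $W'(t_*)=0$. This contradiction completes the proof. ∎
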